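\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\epsilon}{\varepsilon}

\title{Fractional colorings of tensor products of digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The tensor product $G\times H$ of two digraphs has an arc from $(u,v)$ to
$(u',v')$ iff $u\to u'$ in $G$ and $v\to v'$ in $H$. Let $c$ denote the largest
constant such that $\chi_f(G\times H)\geq c\min\{\chi_f(G),\chi_f(H)\}$ for all
digraphs $G$ and $H$. For undirected graphs the corresponding constant is $1$,
by Zhu's fractional version of Hedetniemi's conjecture. For digraphs, Tardif
showed that $\frac14\leq c\leq\frac23$, and an argument of Zhu gives
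$c\geq\frac12$. We prove that $c=\frac12$. The examples are vertex transitive
subdigraphs of tensor powers of a tournament. We also discuss the consequences
for the limiting independence ratio of tensor powers, and for products of many
factors.
\end{abstract}

\section{Introduction}

The \textit{tensor} (or categorical) product of two digraphs, $G\times H$, has
the vertex set $V(G)\times V(H)$, and an arc $(u,v)\to(u',v')$ whenever
$u\to u'$ in $G$ and $v\to v'$ in $H$. All our digraphs are finite and loopless,
and an undirected graph is viewed as a digraph in which every arc appears
together with its reverse. A set of vertices is \textit{independent} if it spans
no arc. Thus the independence ratio $i(G)=\alpha(G)/|V(G)|$, the chromatic number
$\chi(G)$ and the fractional chromatic number $\chi_f(G)$ are those of the
underlying graph. By linear programming duality,
\begin{equation}\label{duality}
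\frac{1}{\chi_f(G)}=\min_{\mu}\ \max_{I\text{ independent}}\mu(I)~,
\end{equation}
where $\mu$ ranges over the probability measures on $V(G)$. If $G$ is vertex
transitive then the uniform measure is optimal, and $\chi_f(G)=1/i(G)$.

A coloring of either factor induces one of the product, so
$\chi(G\times H)\leq\min\{\chi(G),\chi(H)\}$, and the same holds for $\chi_f$.
Hedetniemi conjectured that the first inequality is an equality for undirected
graphs. This was refuted by Shitov \cite{Shitov}, and Raanes \cite{Raanes}
recently showed that the product of two graphs of arbitrarily large chromatic
numbers can be $4$-colorable. The fractional parameter behaves much better. Zhu
\cite{Zhu} proved that
\begin{equation}\label{zhu}
\chi_f(G\times H)=\min\{\chi_f(G),\chi_f(H)\}
\end{equation}
for all undirected graphs; see also \cite{Zhang} for the vertex transitive case.

For digraphs, \eqref{zhu} is false. Poljak and R\"odl \cite{PR} noticed that the
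product of two tournaments on $n$ vertices can have chromatic number less than
$n$. Tardif \cite{TardifTour} proved that the least such chromatic number is
$(\lambda+o(1))n$ for a constant $\frac12\leq\lambda\leq\frac23$. In
\cite{TardifFrac} he showed that at most a constant factor can ever be lost:
$\chi_f(G\times H)\geq\frac14\min\{\chi_f(G),\chi_f(H)\}$ for all digraphs. These
results leave the directed form of the fractional Hedetniemi problem open.

\begin{question}\label{main-question}
What is the largest constant $c$ such that every two digraphs $G$ and $H$ satisfy
$\chi_f(G\times H)\geq c\min\{\chi_f(G),\chi_f(H)\}$?
\end{question}

A tournament on $n$ vertices has fractional chromatic number $n$, so Tardif's
theorems give $\frac14\leq c\leq\frac23$. The way in which Zhu splits an
independent set of a product applies to digraphs as well, and improves the lower
bound to $\frac12$. We are not aware of any earlier upper bound below $\frac23$.
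Our main result answers Question \ref{main-question}.

\begin{theorem}\label{main}
The constant $c$ equals $\frac12$. More precisely:
\begin{enumerate}
\item[(i)] Every two digraphs $G$ and $H$ satisfy
$$\frac{1}{\chi_f(G\times H)}\leq\frac{1}{\chi_f(G)}+\frac{1}{\chi_f(H)}~.$$
\item[(ii)] Fix integers $a,b\geq2$, and let $N=p^3$ for a prime $p\to\infty$.
There are vertex transitive digraphs $G$ and $H$, with no cycles of length two,
such that
$$\chi_f(G)=(1-o(1))aN~,\qquad \chi_f(H)=(1-o(1))bN~,\qquad
\chi_f(G\times H)\leq\frac{abN}{a+b-1}~.$$
\end{enumerate}
\end{theorem}

Part (i), which is Zhu's argument, gives $c\geq\frac12$. Part (ii) is new. With
$a=b$ it gives $c\leq a/(2a-1)$ for every $a$, and so $c\leq\frac12$. Letting
$a,b\to\infty$ in a fixed ratio shows that (i) is asymptotically tight for every
prescribed ratio between $\chi_f(G)$ and $\chi_f(H)$.

Our approach is related to the study of independent sets in tensor powers of
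undirected graphs by Alon and Lubetzky \cite{AL}. They relate these sets to the
expansion of the independent sets of the base graph, and bound them by examining
a product one copy of a factor at a time. In $G\times K_k$, for instance, a copy
of $K_k$ which holds two vertices of an independent set forces the neighboring
copies to be empty. We take our digraphs inside tensor powers, and use a
similar principle: a copy of a transitive tournament which holds two
vertices forces certain neighboring copies to be occupied only at lower levels.
This suffices to make such copies rare.

The parameter studied in \cite{AL} is $A(G)=\lim i(G^n)$, introduced by Brown,
Nowakowski and Rall \cite{BNR}. If $I$ is independent in $G$ then so is
$I\times V(H)$ in $G\times H$, hence $i(G^n)$ is non-decreasing and $A(G)$ is
defined for digraphs too. T\'oth \cite{Toth} determined $A(G)$ for undirected
graphs, answering the main question of \cite{AL}. In particular she confirmed the
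conjecture of \cite{BNR} that the disjoint union $G+H$ satisfies
$A(G+H)=\max\{A(G),A(H)\}$. In the directed case we obtain the following.

\begin{corollary}\label{union}
Every two digraphs satisfy $A(G+H)\leq A(G)+A(H)$. For every $\epsilon>0$ there
are digraphs $G$ and $H$ with $A(G+H)\geq(2-\epsilon)\max\{A(G),A(H)\}$.
\end{corollary}

Iterating Theorem \ref{main}(i) shows that a product of $k$ digraphs loses a
factor of at most $k$. One might expect this to be tight as well. At least for
vertex transitive digraphs it is not, and the reason is the one at the center of
\cite{BNR} and \cite{AL}: a set which expands poorly can be amplified into a much
larger independent set.

\begin{theorem}\label{many}
All vertex transitive digraphs $G_1,\ldots,G_k$ satisfy
$$\chi_f(G_1\times\cdots\times G_k)\geq\frac{1}{21\sqrt{k}}\min_j\chi_f(G_j)~.$$
\end{theorem}

The paper proceeds as follows. In Section \ref{sec::two} we prove Theorem
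\ref{main}. The construction uses a vertex transitive tournament which is far
from being isomorphic to its converse, and we first establish that one exists.
Section \ref{sec::powers} deals with powers and with products of many factors,
and contains the proofs of Corollary \ref{union} and Theorem \ref{many}. Section
\ref{sec::concluding} lists some open problems. Logarithms are to base $2$.

\section{The product of two digraphs}\label{sec::two}

\subsection{The lower bound on $\chi_f(G\times H)$}

We include the short proof of Theorem \ref{main}(i) for completeness. The
partition it uses is the one of \cite{Zhu}, which also appears in \cite{Toth}.

\begin{claim}\label{split}
Let $\mu$ and $\nu$ be probability measures on $V(G)$ and $V(H)$, under which all
independent sets have measure at most $\rho$ and $\rho'$ respectively. Then every
independent set $U$ of $G\times H$ satisfies $(\mu\times\nu)(U)\leq\rho+\rho'$.
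\end{claim}

\begin{proof}
Let $U'$ consist of the pairs $(x,y)\in U$ for which there is no arc $x\to x'$
with $(x',y)\in U$, and put $U''=U\setminus U'$. For each $y$, the set
$\{x:(x,y)\in U'\}$ is independent in $G$, so $U'$ has measure at most $\rho$.
Suppose that $(x,y),(x,y')\in U''$ and $y\to y'$. As $(x,y')\notin U'$, there is
an arc $x\to x'$ with $(x',y')\in U$. Then $(x,y)\to(x',y')$ is an arc inside
$U$, which is impossible. Hence $\{y:(x,y)\in U''\}$ is independent in $H$ for
each $x$, and $U''$ has measure at most $\rho'$.
\end{proof}

Theorem \ref{main}(i) follows by taking $\mu$ and $\nu$ to be optimal in
\eqref{duality}. Taking them to be uniform gives
\begin{equation}\label{additive}
i(G\times H)\leq i(G)+i(H)~.
\end{equation}

\subsection{Tournaments which are far from their converse}

The \textit{converse} of a digraph is obtained by reversing all of its arcs. If a
tournament $R$ is isomorphic to its converse, then the graph of the isomorphism
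is an independent set of size $|V(R)|$ in $R\times R$. We need a vertex
transitive tournament with no independent set of this kind, even approximately.
Every Cayley tournament of an abelian group is isomorphic to its converse, via
$x\mapsto x^{-1}$, so we use a non-abelian group.

Let $p$ be an odd prime, and let $\Gamma$ be the group of $3\times3$ upper
unitriangular matrices over $\mathbb{F}_p$. Its order is $N=p^3$, its center has
$p$ elements, and the centralizer of every non-central element has $p^2$
elements. For $g\neq1$ we call $[g]=\{g,g^{-1}\}$ the \textit{class} of $g$; it
has two elements since $N$ is odd. A set $S$ which contains exactly one element
of each class defines a \textit{Cayley tournament} on $\Gamma$, where $u\to v$
iff $u^{-1}v\in S$. Left multiplications are automorphisms of this tournament.
Put
$$K=4p^2~,\qquad L=\lceil\log^5N\rceil~.$$

\begin{proposition}\label{tournament}
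For every sufficiently large prime $p$ there is a Cayley tournament $R$ on
$\Gamma$ with the following properties:
\begin{enumerate}
\item If $X,Y\subset\Gamma$ and $|X|,|Y|\geq L$, then some arc leads from $X$ to
$Y$.
\item No independent set of $R\times R$ contains $K$ pairs $(u_t,v_t)$ in which
the $u_t$ are distinct and the $v_t$ are distinct.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose the element of $S$ in each class uniformly and independently. We apply the
union bound to short sequences with many distinct quotients. This is a standard
device for random Cayley graphs (cf.\ \cite{AO}).

Let $k=\lceil300\log N\rceil$. Call a sequence $u_1,\ldots,u_m$ of elements of
$\Gamma$ \textit{generic} if its terms are distinct and the classes
$[u_s^{-1}u_t]$, $s<t$, are distinct. Suppose that $m\leq2k$, and that the $u_s$
are chosen independently, each uniformly from some set of size at least $L$. Two
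given terms coincide with probability at most $1/L$. Given two different pairs of
indices, some index belongs to the first pair and not to the second. Exposing the
corresponding term last shows that the two quotients are equal or mutually
inverse with probability at most $2/L$. Therefore
\begin{equation}\label{generic}
\Pr[\,u_1,\ldots,u_m\text{ is generic}\,]\geq1-O(k^4/L)=1-o(1)~.
\end{equation}

If $X$ and $Y$ violate the first property, then by \eqref{generic} there is a
generic sequence with $u_1,\ldots,u_k\in X$ and $u_{k+1},\ldots,u_{2k}\in Y$. No
arc leads from its first half to its second half. For a fixed generic sequence
this has probability $2^{-k^2}$ over the choice of $S$. So the first property
fails with probability at most $N^{2k}2^{-k^2}=o(1)$.

For the second property, consider pairs $(u_t,v_t)$, $1\leq t\leq K$, where the
$u_t$ are distinct and the $v_t$ are distinct. Say that the indices $s$ and $t$
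are \textit{mirrored} if
$$u_s^{-1}u_t=v_t^{-1}v_s~.$$
This relation is reflexive and symmetric. We need the following claim, which is
the only place where the structure of $\Gamma$ is used.

\begin{claim}\label{mirror}
At most $\frac{9}{10}K^2$ ordered pairs of indices are mirrored.
\end{claim}

\begin{proof}[Proof of claim]
Assume otherwise, and call an index \textit{heavy} if it is mirrored with at
least $\frac23K$ indices. The fraction $\theta$ of heavy indices satisfies
$\theta+\frac23(1-\theta)>\frac9{10}$, so $\theta>\frac7{10}$. Fix a heavy index
$s$. It is mirrored with more than $(\frac23+\frac7{10}-1)K>p$ heavy indices. As
the $u_t$ are distinct, one of these indices, $t$, is such that $g=u_s^{-1}u_t$
is not central.

At least $K/3>p^2$ indices $w$ are mirrored with both $s$ and $t$. Take such a
$w$, and put $h=u_s^{-1}u_w$. Since $s$ is mirrored with $t$ and with $w$, we
have $v_t=v_sg^{-1}$ and $v_w=v_sh^{-1}$. Since $t$ is mirrored with $w$,
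$$g^{-1}h=u_t^{-1}u_w=v_w^{-1}v_t=hg^{-1}~.$$
Different indices $w$ give different elements $h$, so more than $p^2$ elements
commute with $g$. This is a contradiction.
\end{proof}

Back to the proposition. Define a \textit{witness} to be a sequence of $k$
elements of $\Gamma\times\Gamma$ whose first coordinates are generic, whose
second coordinates are generic, and in which at least $\frac1{20}\binom k2$
unordered pairs of indices are not mirrored. Sample $k$ of our $K$ pairs,
uniformly and independently. By Claim \ref{mirror}, the expected fraction of
non-mirrored pairs in the sample is at least $\frac1{10}$. Hence this fraction is
at least $\frac1{20}$ with probability at least $\frac1{20}$. As $K\geq L$,
\eqref{generic} applies to both coordinates, so the sample is a witness with
positive probability. Consequently, if the second property fails then some
witness is independent in $R\times R$.

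Fix a witness $(u_1,v_1),\ldots,(u_k,v_k)$ and a non-mirrored pair $s<t$ in it.
Write $g=u_s^{-1}u_t$ and $g'=v_s^{-1}v_t$, so that $g'\neq g^{-1}$. The vertices
$(u_s,v_s)$ and $(u_t,v_t)$ are non-adjacent iff exactly one of $g,g'$ is in $S$.
If $g=g'$ for some such pair, the witness is never independent. Otherwise, each
non-mirrored pair imposes a condition of probability $\frac12$ on two distinct
classes. By genericity, a class occurs in at most two of these conditions, once
through the $u$'s and once through the $v$'s. Each condition therefore shares a
class with at most two others, and we can select at least a third of the
conditions so that no two of them share a class. The selected conditions are
independent. Thus the witness is an independent set with probability at most
$2^{-k(k-1)/120}$, and the second property fails with probability at most
$N^{2k}2^{-k(k-1)/120}=o(1)$.
\end{proof}

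From now on $R$ is a tournament as in Proposition \ref{tournament}. We will use
it through the next corollary.

\begin{corollary}\label{one-line}
Let $W$ be an independent set of $R\times R$. Suppose that for every
$s\in\Gamma$, the set $W_s=\{t:(s,t)\in W\}$ spans no directed cycle in $R$. Then
all but at most $3KL$ elements of $W$ have the same second coordinate.
\end{corollary}

\begin{proof}
Each $W_s$ spans a transitive tournament. If $|W_s|\geq2L$, then no arc leads
from its last $L$ vertices to its first $L$ vertices, contrary to the first
property of $R$. So $|W_s|<2L$ for all $s$.

Put $W^t=\{s:(s,t)\in W\}$. If $t\to t'$ and $|W^t|,|W^{t'}|\geq L$, then an arc
from $W^t$ to $W^{t'}$ gives an arc inside $W$. Hence at most one $t$ satisfies
$|W^t|\geq L$. Delete the elements of $W$ with this second coordinate, if there
is one. Among the remaining elements, choose a maximal family with distinct first
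coordinates and distinct second coordinates. By the second property of $R$, it
has fewer than $K$ members. Every remaining element shares a coordinate with one
of them, so at most $K(2L+L)$ elements remain.
\end{proof}

\subsection{The digraphs $G_a$}

Fix $a\geq2$, and identify $\mathbb{Z}_a$ with $\{0,\ldots,a-1\}$. Let $T_a$ be
the tournament obtained from $R$ by replacing each vertex with a transitive
tournament on $a$ \textit{levels}. That is, its vertex set is
$\Gamma\times\{0,\ldots,a-1\}$, and
$$(u,\ell)\to(u',\ell')\quad\text{iff}\quad u\to u'\text{ in }R,
\text{ or else }u=u'\text{ and }\ell<\ell'~.$$

We will see that the product of $T_a$ with its converse has an independent set
nearly twice as large as a copy of $T_a$. This set favors the extreme levels, so
it does not by itself give a fractional coloring. To remove the distinction
between the levels, we pass to the $a$-th tensor power of $T_a$, and keep only
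the vertices whose levels form a cyclic shift of $(0,\ldots,a-1)$.

Explicitly, for $r,j\in\mathbb{Z}_a$ let $\ell_j(r)\in\{0,\ldots,a-1\}$ be the
residue of $r+j$ modulo $a$. The digraph $G_a$ has the vertex set
$\mathbb{Z}_a\times\Gamma^{\mathbb{Z}_a}$, and $(r,x)\to(r',x')$ iff for every
$j\in\mathbb{Z}_a$:
\begin{equation}\label{arcs}
x_j\to x'_j\text{ in }R,\qquad\text{or else}\qquad
x_j=x'_j\text{ and }\ell_j(r)<\ell_j(r')~.
\end{equation}
Multiplying each $x_j$ on the left by a fixed element of $\Gamma$ is an
automorphism of $G_a$. So is the map $(r,(x_j)_j)\mapsto(r+1,(x_{j+1})_j)$,
because $\ell_j(r+1)=\ell_{j+1}(r)$. Hence $G_a$ is vertex transitive. The map
$(r,x)\mapsto(x_0,r)$ is a homomorphism to $T_a$. Therefore $G_a$ has no cycles
of length two, and $\chi_f(G_a)\leq aN$. The main point is that almost nothing is
lost in passing from $T_a$ to $G_a$.

\begin{proposition}\label{ratio}
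For fixed $a$ and $p\to\infty$, we have $\chi_f(G_a)=(1-o(1))aN$.
\end{proposition}

\begin{proof}
As $G_a$ is vertex transitive and has $aN^a$ vertices, it suffices to show that
every independent set $F$ of $G_a$ has size at most $(1+o(1))N^{a-1}$. We regard
the vertices of $G_a$ as divided into \textit{copies}
$\mathbb{Z}_a\times\{x\}$, indexed by the vertices $x$ of $R^a$. Let $Y$ be the
set of all $x$ whose copy meets $F$, and let $M\subset Y$ be the set of all $x$
whose copy contains at least two vertices of $F$. Then
\begin{equation}\label{copies}
|F|\leq|Y|+(a-1)|M|~.
\end{equation}

If $x\to x'$ in $R^a$, then $(r,x)\to(r',x')$ for all $r$ and $r'$. So $Y$ is
independent in $R^a$. The vertices of $R^a$ are partitioned into $N^{a-1}$ sets
of the form $\{(u_0t,\ldots,u_{a-1}t):t\in\Gamma\}$, and each of these spans a
tournament. Thus $|Y|\leq N^{a-1}$. (This is the covering argument of
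\cite{ADFS}.) It remains to prove that $|M|=o(N^{a-1})$, and for this we need the
following lemma.

\begin{lemma}\label{projection}
For every $j\in\mathbb{Z}_a$ there is a set $E_j\subset M$ of size at most
$3KLN^{a-2}$, such that the projection of $M\setminus E_j$ which omits the $j$-th
coordinate has at most $N^{a-2}$ elements.
\end{lemma}

\begin{proof}[Proof of lemma]
Partition $\Gamma^{\mathbb{Z}_a\setminus\{j\}}$ into $N^{a-2}$ sets of the form
$\{(u_mt)_{m\neq j}:t\in\Gamma\}$. Each of them defines a \textit{plane} in
$R^a$, consisting of the vertices $x(s,t)$, for $s,t\in\Gamma$, given by
$$x(s,t)_j=s~,\qquad x(s,t)_m=u_mt\quad(m\neq j)~.$$
The planes partition $V(R^a)$, and $(s,t)\mapsto x(s,t)$ is an isomorphism from
$R\times R$ onto the subdigraph induced on the plane. Fix a plane, and let
$W=\{(s,t):x(s,t)\in M\}$. Since $M\subset Y$, the set $W$ is independent in
$R\times R$.

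For $x\in M$, consider the levels $\ell_j(r)$ of the vertices $(r,x)\in F$. There
are at least two distinct such levels; let $h(x)$ be the lowest. Suppose that
$(s,t),(s,t')\in W$ and $t\to t'$, and write $x=x(s,t)$ and $x'=x(s,t')$. Then
$x_j=x'_j$, while $x_m\to x'_m$ for all $m\neq j$. By \eqref{arcs} and the
independence of $F$, we have $\ell_j(r)\geq\ell_j(r')$ whenever $(r,x)\in F$ and
$(r',x')\in F$. In particular, $h(x)$ is at least the highest level occupied in
the copy of $x'$, and so $h(x)>h(x')$.

It follows that no set $W_s$ spans a directed cycle. By Corollary \ref{one-line},
after deleting at most $3KL$ vertices of $M$ from the plane, the remaining ones
have the same $t$, and therefore the same projection. Let $E_j$ consist of the
vertices deleted from all the planes.
\end{proof}

We can now finish the proof of the proposition. Put
$M'=M\setminus\bigcup_jE_j$. The Loomis--Whitney inequality \cite{LW} states that
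if a finite set $Z$ of $a$-tuples has projections $Z_0,\ldots,Z_{a-1}$, where
$Z_j$ omits the $j$-th coordinate, then $|Z|^{a-1}\leq\prod_j|Z_j|$. By Lemma
\ref{projection}, this gives $|M'|^{a-1}\leq N^{a(a-2)}$. Hence
$$|M|\leq3aKLN^{a-2}+N^{a-1-\frac1{a-1}}~.$$
Since $KL=N^{2/3+o(1)}$, the right hand side is $o(N^{a-1})$, and the result
follows from \eqref{copies}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $G=G_a$, and let $H$ be the converse of $G_b$, where both are built from the
same tournament $R$. Reversing the arcs changes neither the underlying graph nor
the automorphisms. So $G$ and $H$ are vertex transitive, and Proposition
\ref{ratio} gives their fractional chromatic numbers. Consider the set
$$U=\big\{\,((r,x),(s,y))\in V(G)\times V(H)\ :\ x_0=y_0,\text{ and either }
r=0\text{ or }s=b-1\,\big\}~.$$
Suppose that there is an arc from $((r,x),(s,y))\in U$ to
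$((r',x'),(s',y'))\in U$. Then $(r,x)\to(r',x')$ in $G_a$ and $(s',y')\to(s,y)$
in $G_b$. We apply \eqref{arcs} with $j=0$. If $x_0\neq x'_0$, we get both
$x_0\to x'_0$ and $x'_0=y'_0\to y_0=x_0$, which is impossible in a tournament. If
$x_0=x'_0$, we get $r<r'$ and $s'<s$. Then $r'\neq0$ and $s'\neq b-1$, contrary
to the definition of $U$.

Thus $U$ is independent, and its density is $\frac1N\cdot\frac{a+b-1}{ab}$. As
$G\times H$ is vertex transitive,
$$\chi_f(G\times H)=\frac{1}{i(G\times H)}\leq\frac{abN}{a+b-1}~.\qedhere$$
\end{proof}

\section{Powers and products of many digraphs}\label{sec::powers}

\subsection{Tensor powers of a disjoint union}

It is shown in \cite{AL} that $A(G+H)=A(G\times H)$ for undirected graphs, by
expanding the powers of $G+H$. The same expansion carries Theorem \ref{main} over
to disjoint unions.

\begin{proof}[Proof of Corollary \ref{union}]
The digraph $(G+H)^n$ is a disjoint union of $\binom nm$ copies of
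$G^m\times H^{n-m}$ for each $0\leq m\leq n$. The two copies with $m\in\{0,n\}$
contain a fraction of the vertices which tends to $0$ as $n\to\infty$. For
$0<m<n$, the monotonicity of the independence ratio under products and
\eqref{additive} give
$$i(G\times H)\leq i(G^m\times H^{n-m})\leq i(G^m)+i(H^{n-m})\leq A(G)+A(H)~.$$
Averaging over the copies, we conclude that
\begin{equation}\label{sandwich}
i(G\times H)\leq A(G+H)\leq A(G)+A(H)~.
\end{equation}

If $G$ is vertex transitive then $A(G)=i(G)$, as in the undirected case
\cite{ADFS}. Indeed, for independent uniform automorphisms $g_1,\ldots,g_n$, the
map $v\mapsto(g_1v,\ldots,g_nv)$ is a homomorphism $G\to G^n$ which sends each
vertex to a uniform vertex. The preimage of an independent set is thus an
independent set of the same expected density.

Take $G$ and $H$ from Theorem \ref{main}(ii) with $a=b$. Then $A(G)$ and $A(H)$
are $(1+o(1))/(aN)$, whereas \eqref{sandwich} gives
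$A(G+H)\geq(2-\frac1a)/(aN)$. Choosing $a$ large and then $p$ large completes the
proof.
\end{proof}

\subsection{Amplifying sets of small expansion}

For an independent set $I$ of an undirected graph $G$, the bound
$A(G)\geq|I|/(|I|+|N(I)|)$ of \cite{BNR,AL} is obtained by testing many
coordinates against $I\cup N(I)$. We need a directed variant, in which $I$ itself
may expand well, but lies at the entrance of a set which is hard to leave. Let
$N^+(X)$ denote the set of all heads of arcs whose tails are in $X$.

\begin{lemma}\label{amplify}
Let $G$ be a vertex transitive digraph and let $X\subset V(G)$. Let $\iota$ and
$\beta$ be the densities of $I=X\setminus N^+(X)$ and $B=N^+(X)\setminus X$. Then
$\iota\leq12\,i(G)\sqrt{\iota+\beta}$.
\end{lemma}

\begin{proof}
We may assume that $\iota>0$. Put $\gamma=\iota+\beta\leq1$ and
$m=\lceil1/(2\gamma)\rceil$. Let $(X_l,I_l,B_l)$, $1\leq l\leq m$, be the images
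of $(X,I,B)$ under independent uniform automorphisms of $G$. Call a vertex
\textit{good} if it lies in none of the $B_l$ and in exactly one of the $I_l$.
Write $\sigma(v)=\{l:v\in X_l\}$, and let $J_h$ be the set of good vertices with
$|\sigma(v)|=h$.

Suppose that $v\to v'$ and that $v'$ is good. If $v\in X_l$ then
$v'\in N^+(X_l)\setminus B_l\subset X_l$, so $\sigma(v)\subset\sigma(v')$. The
index $l$ for which $v'\in I_l$ belongs to $\sigma(v')$ and not to $\sigma(v)$.
Hence $|\sigma(v)|<|\sigma(v')|$, and every $J_h$ is independent.

A given vertex $v$ is good with probability
$m\iota(1-\gamma)^{m-1}\geq m\iota/2$, because $(m-1)\gamma\leq\frac12$.
Conditioned on this, $|\sigma(v)|-1$ is a binomial variable with $m-1$ trials,
whose distribution does not depend on $v$. Its variance is at most $m/4$. By
Chebyshev's inequality, it is within $\sqrt m$ of its mean with probability at
least $\frac34$, and this range contains at most $3\sqrt m$ integers. So for some
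$h$, the conditional probability that $|\sigma(v)|=h$ is at least
$1/(4\sqrt m)$. Taking the expected density of $J_h$, we get
$$i(G)\geq\frac{\iota\sqrt m}{8}\geq\frac{\iota}{8\sqrt{2\gamma}}
\geq\frac{\iota}{12\sqrt\gamma}~.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
Put $\rho=\max_ji(G_j)$, and let $U$ be an independent set of density $d$ in
$G_1\times\cdots\times G_k$. All the digraphs involved are vertex transitive, so
it suffices to show that $d\leq21\rho\sqrt k$.

Let $U_0=U$. For $1\leq j\leq k$, let $U_j$ be the set of all vertices obtained
from a vertex of $U_{j-1}$ by moving its $j$-th coordinate along an arc of $G_j$.
Every vertex of $U_k$ is an out-neighbor of a vertex of $U$ in the product, so
$U_k\cap U=\emptyset$. Let $\iota_j$ and $\beta_j$ be the densities of
$U_{j-1}\setminus U_j$ and $U_j\setminus U_{j-1}$, and put $u=\sum_j\iota_j$.
Each vertex of $U$ belongs to $U_{j-1}\setminus U_j$ for some $j$, hence
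$d\leq u$. Moreover, $\sum_j(\beta_j-\iota_j)$ is the density of $U_k$ minus that
of $U_0$, hence $\sum_j(\iota_j+\beta_j)\leq2u+1$.

Fix all the coordinates except the $j$-th. If $U_{j-1}$ meets the resulting copy
of $V(G_j)$ in the set $X$, then $U_j$ meets it in $N^+(X)$. Applying Lemma
\ref{amplify} to every copy and using the concavity of the square root, we obtain
$\iota_j\leq12\rho\sqrt{\iota_j+\beta_j}$. The Cauchy--Schwarz inequality now
gives $u\leq12\rho\sqrt{k(2u+1)}$. The function $z/\sqrt{2z+1}$ is increasing for
$z\geq0$, and $d\leq\min\{u,1\}$, so
$$\frac{d}{\sqrt3}\leq\frac{d}{\sqrt{2d+1}}\leq\frac{u}{\sqrt{2u+1}}
\leq12\rho\sqrt k~.$$
As $12\sqrt3<21$, the result follows.
\end{proof}

\section{Concluding remarks and open problems}\label{sec::concluding}

Theorem \ref{main} determines how much the fractional chromatic number can drop
in a product of two digraphs. Our examples lie inside powers of tournaments, but
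they are not tournaments themselves. The theorem therefore does not determine
Tardif's constant $\lambda$ from \cite{TardifTour}, and we have not improved
either of the bounds $\frac12\leq\lambda\leq\frac23$.

\begin{question}
Is $\lambda>\frac12$? Is it equal to $\frac23$?
\end{question}

Next, let $c_k$ be the largest constant such that
$\chi_f(G_1\times\cdots\times G_k)\geq c_k\min_j\chi_f(G_j)$ for all digraphs
$G_1,\ldots,G_k$. Theorem \ref{main} gives $\frac1k\leq c_k\leq\frac12$ for every
$k\geq2$, where the upper bound is obtained by repeating a factor. The proof of
Theorem \ref{many} uses random automorphisms, and we do not know whether its
conclusion holds for all digraphs, or whether the order $1/\sqrt k$ is ever
attained.

\begin{question}
Is $c_k$ bounded away from $0$? Is this the case at least for vertex transitive
digraphs?
\end{question}

Finally, for an undirected graph $G$, T\'oth's theorem \cite{Toth} expresses
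$A(G)$ in terms of the expansion of the independent sets of $G$. Corollary
\ref{union} shows that for digraphs, $A(G)$ is not the maximum of its values on
the connected components. Any formula for it must therefore be of a different
kind.

\begin{question}
Is there an algorithm which computes $A(G)$ for a given digraph $G$?
\end{question}

\end{document}
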